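\documentclass[11pt]{article}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{acconj}{Almost-Concordance Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\AC}{\wt{\mathcal{C}}^M_x}
\newcommand{\SL}{\wt{\mathcal{S}}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\inte}{\operatorname{int}}

\title{Embedding link concordance in the almost-concordance sets\\ of aspherical 3-manifolds}
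\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study knots in a closed oriented aspherical 3-manifold $M$ up to \emph{almost-concordance}, the relation generated by concordance and local knotting.
Stees \cite{Stees25} modified a knot $K\subset M$ using Brunnian links in $S^3$, and found conditions under which the first nonvanishing Milnor invariants of these links distinguish the resulting knots.
We show that string links can be tied into any $K$ so that the new knot remembers the whole almost-concordance class of their closures.
Unless some power of $[K]$ has finitely many conjugates, it remembers the classes of the string links themselves.
The string link concordance groups, modulo local knots, then embed in the set of almost-concordance classes of knots homotopic to $K$.
When $\pi_1(M)$ is virtually solvable, we require the two-strand sublinks to be trivial.
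The proofs are geometric and hold in both the smooth and the topological category.
\end{abstract}


\section{Introduction} \label{sec:intro}

Two knots in a closed oriented 3-manifold $M$ are \emph{concordant} if they cobound an annulus in $M\times[0,1]$.
They are \emph{almost-concordant} if they become concordant once a local knot is tied into one of them.
We write $\AC$ for the set of almost-concordance classes of knots in the free homotopy class $x$.
This set is a point when $M=S^3$, and also when $x$ has an embedded dual 2-sphere \cite{FNOP,Yildiz,DNPR}.

\begin{acconj}[\cite{Celoria,FNOP}]
If $M\neq S^3$ and $x$ has no embedded dual 2-sphere, then $\AC$ is infinite.
\end{acconj}

Much of the work around this conjecture treats a knot in $M$ as a link whose components are its lifts to a covering space, and then adapts an invariant of links in $S^3$.
\begin{itemize}
\item D. Miller \cite{Miller} adapted Milnor's invariants to knots homotopic to a Seifert fiber.
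\item Linking numbers between lifts settle the conjecture for the trivial class \cite{Schneiderman,Yildiz,FNOP}. Covering links also settle it for lens spaces \cite{NOPP}.
\item Heck \cite{Heck} used $\rho$-invariants to construct infinite families of nonconcordant essential, nullhomologous knots in aspherical manifolds with poly-torsion-free-abelian fundamental group.
\item For an essential knot $K$ in an aspherical $M$, Stees \cite[Theorem 5.1]{Stees25} constructs knots $K^n_\alpha$ from Brunnian links and separates them with the invariants of \cite{Stees24}. The index $\alpha$ runs over a quotient $\ol{C}_n$ of a group of first nonvanishing Milnor invariants. He shows that $\ol{C}_n$ is infinite under three hypotheses: $x$ is primitive of infinite order in $H_1(M)$, its nontrivial powers have cyclic centralizers, and the cosets of $\langle x\rangle$ carry an invariant total order \cite[Theorem 5.2]{Stees25}.
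\end{itemize}

Each of these results shows that a particular link invariant survives in $M$.
We show that, in an aspherical manifold, the almost-concordance class of the link itself survives.


\subsection{Overview of technique and results} \label{subsec:intro:results}

A \emph{box} for a knot $K\subset M$ is an embedded copy of $D^2\times I$ which meets $K$ in a trivial string link.
Replacing these strands by a string link $L$ gives a knot $K(L)$ homotopic to $K$.
Let $\SL_m$ be the concordance group of $m$-strand string links modulo local knots.
Disjoint boxes $B_1,B_2,\dots$ with $m_1,m_2,\dots$ strands define a map
\[\Phi:\bigoplus_j\SL_{m_j}\longrightarrow\AC,\qquad \bL=(L_1,L_2,\dots)\longmapsto K(\bL),\]
where the direct sum consists of the sequences with finitely many nontrivial entries.
We write $\approx$ for almost-concordance and $\wh{L}\subset S^3$ for the closure of $L$.

Call $x$ \emph{virtually central} if some positive power of $x$ has finitely many conjugates in $\pi_1(M)$.
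For aspherical $M$ this happens exactly when $x$ is trivial, or $M$ is flat, or $M$ is Seifert fibered and a positive power of $x$ is a power of the regular fiber (see Section~\ref{sec:action}).

\begin{theorem} \label{thm:main}
Let $K$ be any knot in any closed oriented aspherical 3-manifold $M$, let $x$ be its homotopy class, and let $m_1,m_2,\ldots\geq 2$ be integers.
There are disjoint boxes $B_1,B_2,\dots$ for $K$, where $B_j$ has $m_j$ strands, such that the following hold for all $\bL,\bL'\in\bigoplus_j\SL_{m_j}$, in both the smooth and the topological category.
If $\pi_1(M)$ is virtually solvable, assume that all two-strand sublinks of the $L_j$ and $L_j'$ are trivial in $\SL_2$.
\begin{enumerate}[label=(\arabic*)]
\item If $K(\bL)\approx K(\bL')$, then $\wh{L_j}\approx\wh{L_j'}$ for every $j$. In particular, $K(\bL)\approx K$ if and only if every $L_j$ is trivial in $\SL_{m_j}$.
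\item If $x$ is not virtually central, then $K(\bL)\approx K(\bL')$ if and only if $L_j\approx L_j'$ for every $j$.
\end{enumerate}
\end{theorem}

\noindent Thus $\Phi$ is injective for every essential knot in every aspherical manifold which is neither Seifert fibered nor a Sol manifold.
The restriction in the virtually solvable case still allows every Brunnian link with at least three components.
Theorem~\ref{thm:main} therefore replaces the index set of Stees's family by the links themselves, and it needs none of his three hypotheses.
The Almost-Concordance Conjecture for aspherical manifolds follows by tying the Borromean rings into one box at a time.

The boxes in Theorem~\ref{thm:main} are chosen generically.
For Brunnian links and many classes $x$, this is unnecessary, and all finite configurations of lifts can be used at once.
Let $\mathcal{B}_m\leq\SL_m$ be the subgroup of classes which become trivial when any one strand is deleted.

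\begin{theorem} \label{thm:brunnian}
Let $K$ be an essential knot in an aspherical $M$, and suppose $\langle x\rangle$ is malnormal in $\pi_1(M)$.
Let $B_1,B_2,\dots$ be any disjoint boxes for $K$ such that
\begin{enumerate}[label=(\arabic*)]
\item the $m_j\geq2$ strands of a lift of $B_j$ to the universal cover lie on $m_j$ distinct lifts of $K$, and
\item for different $j$, these sets of lifts lie in different $\pi_1(M)$-orbits.
\end{enumerate}
Then $\Phi$ is injective on $\bigoplus_j\mathcal{B}_{m_j}$, in both categories.
The boxes can be chosen so that every orbit of finite sets of two or more lifts occurs.
\end{theorem}

\noindent Malnormality follows from the first two of Stees's hypotheses.
It also holds for every class in a hyperbolic manifold which is not a proper power.

Since Theorem~\ref{thm:main} detects links whose Milnor invariants all vanish, it reaches classes which the invariants $h_n$, $\theta_n$, and $\ol{\mu}_n$ of \cite{Stees24,Stees25} cannot see.

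\begin{corollary} \label{cor:milnor}
For any knot $K$ in any aspherical $M$, there are infinitely many topological almost-concordance classes of knots $K'$ for which $h_n(K')$, $\theta_n(K')$, and $\ol{\mu}_n(K')$ relative to $K$ are defined and vanish for all $n$.
\end{corollary}

The proof of Theorem~\ref{thm:main}(2) has three steps.
We first select $m$ lifts of $K$ which see exactly one copy of $L$.
A concordance in $M$ lifts to periodic strips, and we close these up to obtain a concordance of links in a genus $m$ handlebody.
Finally, surgery on $m$ circles in $\#^m(S^1\times S^3)$ turns that concordance into a concordance of string links.
Along the way we must allow for the fact that a concordance can permute the lifts of $K$ by an element of the centralizer of $x$.

Tying links into lifts of $K$ labeled by cosets is the idea of Stees's ambient connected sums \cite{Stees25}, and the operation $K(L)$ is a case of string link infection \cite{CFT}.
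Lifting concordances to obstruct almost-concordance is the method of \cite{FNOP,NOPP}.
The surgery step is in the spirit of the injectivity theorems for winding number one satellite operators of Cochran-Davis-Ray \cite{CDR} and Davis-Ray \cite{DR}, although it does not use them.


\subsection{Notation} \label{subsec:intro:notation}

From now on $M$ is closed, connected, oriented, and aspherical.
The torsion-free group $G=\pi_1(M)$ acts on the universal cover $\wt{M}$.
We fix a knot $K\subset M$ and an element $x\in G$ representing it.
We write $A=\langle x\rangle$, and $C$ for the centralizer of $x$ in $G$.
Set $\kappa=2$ if $G$ is virtually solvable and $\kappa=1$ otherwise.
In all cases, the string links in Theorem~\ref{thm:main} are those whose sublinks with at most $\kappa$ strands are almost-concordant to trivial ones.

Links are smooth, ordered, and oriented.
Concordances are either all smooth or all locally flat, and they are products near their ends.
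Two links or string links are almost-concordant if they become concordant after local knots are tied into their components.
A link is \emph{totally split} if its components lie in disjoint balls.


\section{String links in handlebodies} \label{sec:handlebody}

Fix points $p_1,\dots,p_m$ in order on a diameter of $D^2$.
A string link $L\subset D^2\times I$ consists of $m$ disjoint arcs, the $i$th running from $(p_i,0)$ to $(p_i,1)$.
A concordance from $L$ to $L'$ is a collection of $m$ disjoint disks in the 4-ball $D^2\times I\times[0,1]$ bounded by
\[(L\times\{0\})\cup(\partial L\times[0,1])\cup(L'\times\{1\}).\]
Concordance classes form a group under stacking, and $L$ is trivial in this group exactly when $\wh{L}$ is slice \cite{LeDimet,HL}.
Local knots slide along components, so they form a central subgroup, and $\SL_m$ is the quotient.
Hence $L$ is trivial in $\SL_m$ if and only if $\wh{L}$ is almost-concordant to the unlink.

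Boxes make sense for any oriented 1-submanifold $\Lambda$ of an oriented 3-manifold.
We require them to respect both orientations.
A concordance of string links extends by a product outside the box, so
\begin{equation} \label{eq:welldefined}
L\approx L'\quad\Longrightarrow\quad\Lambda(L)\approx\Lambda(L')
\end{equation}
for every link $\Lambda$.
In particular, $\Phi$ is well-defined.
The converse of \eqref{eq:welldefined} holds in a handlebody under a purely homotopical hypothesis.

\begin{proposition} \label{prop:cancel}
Let $V$ be an oriented handlebody of genus $m$, and let $\Lambda=\Lambda_1\cup\dots\cup\Lambda_m\subset V$ be a link such that $\Lambda_i$ is freely homotopic to a curve running once over the $i$th 1-handle and over no other.
Let $B$ be any $m$-strand box for $\Lambda$ whose $i$th strand lies on $\Lambda_i$.
If $\Lambda(L)\approx\Lambda(L')$ in $V$, then $L\approx L'$.
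\end{proposition}

\begin{proof}
Slide the local knots into $B$ and absorb them into $L'$.
We then have a concordance $\Sigma\subset V\times[0,1]$ from $\Lambda(L)$ to $\Lambda(L')$.
Identify $\partial D^2$ with $\R/3\Z$, and consider
\[W=\partial(V\times D^2)\supset V\times\R/3\Z.\]
Let $D=B\times[2,3]\subset W$.
The links $\Lambda(L)$ and $\Lambda(L')$ agree outside $B$, so
\[\Sigma'=\Sigma\cup\big(\Lambda(L')\times[1,2]\big)\cup\big((\Lambda-\inte B)\times[2,3]\big)\]
is a properly embedded surface in $W-\inte D$, with boundary
\[(L'\times\{2\})\cup(\partial L\times[2,3])\cup(L\times\{3\})\subset\partial D.\]
Its $i$th component is an annulus together with one band joining the two boundary circles.

Let $\gamma_i$ be the $i$th component of $\Lambda(L')\times\{3/2\}$, a core of this annulus.
Near $\gamma_i$ the surface is a smooth product, so $\gamma_i$ has a neighborhood in $(W,\Sigma')$ of the form $(S^1\times D^3,S^1\times D^1)$.
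For each $i$, replace this pair by $(D^2\times S^2,D^2\times S^0)$.
Each component of $\Sigma'$ becomes two disks joined by a band, which is a disk.

The surgered 4-manifold is the boundary of the 5-manifold obtained from $V\times D^2$ by attaching 2-handles along the $\gamma_i$.
Now $V\times D^2$ is a 5-ball with $m$ 1-handles, and homotopic links in a 4-manifold are smoothly isotopic.
After an isotopy, $\gamma_i$ therefore runs geometrically once over the $i$th 1-handle and misses the others.
The handles cancel, whatever the framings, and the surgered manifold is diffeomorphic to $S^4$.

We have shown that $\partial\Sigma'$ bounds $m$ disjoint disks in $S^4-\inte D$.
After smoothing corners, $D$ is a smooth ball, so it is ambiently isotopic to a hemisphere.
Reflecting the disks into $D$ gives a concordance from $L'$ to $L$.
\end{proof}


\section{Lifts of knots in aspherical 3-manifolds} \label{sec:lifts}

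We use two known facts about $M$, both of which rely on geometrization.
First, every cover of $M$ with finitely generated fundamental group is the interior of a compact 3-manifold.
This was deduced by Long and Reid from work of Simon \cite{Simon} and the tameness theorem of Agol and Calegari-Gabai; see \cite{Canary}.
Second, the centralizer of a nontrivial element of $G$ is finitely generated, and if it is not cyclic, then it is conjugate into the group of a JSJ piece.
This goes back to Jaco-Shalen and Johannson; see \cite[Theorems 1.1 and 1.2]{Friedl}.

\begin{lemma} \label{lem:abelian}
If $H\leq G$ is abelian and generated by at most two elements, then some diffeomorphism $\wt{M}\to\R^3$ conjugates $H$ to a group of translations.
\end{lemma}

\begin{proof}
The quotient $\wt{M}/H$ is the interior of a compact orientable aspherical 3-manifold with fundamental group $\Z^r$, $r\leq 2$.
Such a manifold is a ball, a solid torus, or $T^2\times I$ \cite[Chapters 5 and 10]{Hempel}.
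So $\wt{M}/H\cong\R^3/\Z^r$.
\end{proof}


\subsection{The twist of a concordance} \label{subsec:lifts:twist}

Label the components of the preimage of $K$ in $\wt{M}$, which we call its \emph{lifts}, equivariantly by the cosets in $G/A$.
We do this so that $gxg^{-1}$ moves the lift labeled $gA$ forward by one period.
For a tuple $S$ of distinct cosets, let $K_S$ be the ordered union of the corresponding lifts.
A \emph{lifted box} is a component of the preimage of a box.
Its \emph{type} is the tuple of labels of the lifts containing its strands.
We only use boxes whose types have distinct entries.

The knot $K(\bL)$ agrees with $K$ outside the boxes, so its lifts inherit the labels, and $K(\bL)_S$ is defined.
If a lift $\wt{B}_k$ of $B_k$ has type $S_k$, then $g\wt{B}_k$ meets $K(\bL)_S$ in the sublink of $L_k$ whose strands correspond to $gS_k\cap S$.

The centralizer $C$ acts on $G/A$ on the right, by $(gA)c=gcA$.

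\begin{lemma} \label{lem:twist}
For each concordance from $K(\bL)$ to $K(\bL')$ there is $c\in C$ such that, for every $s\in G/A$, the lift of the concordance which starts at the label $s$ ends at the label $sc$.
\end{lemma}

\begin{proof}
The lift starting at $A$ ends at some $cA$.
The two ends of the concordance are homotopic in the annulus as oriented loops, so the same deck transformation moves both boundary components of this lift forward by one period.
Thus $x=cxc^{-1}$.
The other lifts are translates of this one.
\end{proof}

\noindent We call $c$ a \emph{twist} of the concordance.
The reversed concordance has twist $c^{-1}$.


\subsection{Periodic links} \label{subsec:lifts:periodic}

A tuple $S=(g_1A,\dots,g_mA)$ is \emph{divergent} if $x\neq1$ and the stabilizers $g_iAg_i^{-1}$ have pairwise trivial intersections.
Fix such a tuple for the rest of this section, and put $x_i=g_ixg_i^{-1}$.
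For $c\in C$, the tuple $Sc$ determines the same elements $x_i$.

A \emph{periodic link} is a disjoint union of properly embedded oriented lines $\ell_1,\dots,\ell_m\subset\wt{M}$ with $x_i\ell_i=\ell_i$.
A \emph{periodic concordance} is a disjoint union of $m$ strips in $\wt{M}\times[0,1]$, the $i$th being the preimage of a concordance in $(\wt{M}/\langle x_i\rangle)\times[0,1]$.
A concordance from $K(\bL)$ to $K(\bL')$ with twist $c$ gives a periodic concordance from $K(\bL)_S$ to $K(\bL')_{Sc}$.
For $K$ itself, we can undo the twist as long as the lifts are far apart.

\begin{lemma} \label{lem:untwist}
There is a finite set $F\subset G$, independent of $S$, with the following property.
If $g_i^{-1}g_k\notin CFC$ for all $i\neq k$, then $K_S$ is periodically concordant to $K_{Sc}$ for every $c\in C$.
\end{lemma}

\begin{proof}
Let $\ell$ be the lift labeled $A$, and choose a finite symmetric generating set for $C$.
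For each generator $c$, Lemma~\ref{lem:abelian} applied to $\langle x,c\rangle$ gives an $x$-equivariant isotopy from $\ell$ to $c\ell$.
Choose a compact set $Q$ such that $AQ$ contains these finitely many isotopies.
Concatenating their translates gives, for every $c\in C$, an $x$-equivariant isotopy from $\ell$ to $c\ell$ inside $CQ$.

Let $F=\{g\in G:gQ\cap Q\neq\emptyset\}$.
By hypothesis the sets $g_iCQ$ are pairwise disjoint.
The traces of the isotopies from $g_i\ell$ to $g_ic\ell$ therefore form a periodic concordance.
\end{proof}

We next turn periodic links into links in a handlebody.
A \emph{tube} for $x_i$ is a properly embedded copy $T_i\subset\wt{M}$ of $D^2\times\R$ on which $x_i$ acts by unit translation.
By Lemma~\ref{lem:abelian}, every $x_i$-invariant set with compact quotient lies in the interior of a tube.

\begin{lemma} \label{lem:close}
Given tubes $T_1,\dots,T_m$, there are an integer $R>0$, an oriented handlebody $V$ of genus $m$, and maps $e_i:T_i\to V$ such that:
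\begin{enumerate}[label=(\alph*)]
\item $e_i$ induces an orientation-preserving embedding of the solid torus $T_i/\langle x_i^{2R}\rangle$, and the image of its core runs once over the $i$th 1-handle and over no other.
\item For $i\neq k$, we have $e_i=e_k$ on $T_i\cap T_k$, and $e_i(T_i)\cap e_k(T_k)=e_i(T_i\cap T_k)$.
\item The resulting map $\bigcup_{i\neq k}(T_i\cap T_k)\to V$ is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $T_i=\langle x_i\rangle Q_i$ with $Q_i$ compact.
If $x_i^aQ_i$ meets $x_k^bQ_k$, then $x_i^{-a}x_k^b$ lies in a fixed finite set.
For $i\neq k$ the map $(a,b)\mapsto x_i^{-a}x_k^b$ is injective, because $S$ is divergent.
Hence $T_i\cap T_k$ is compact.
Choose $R$ so that each $T_i$ meets the other tubes only in $D^2\times(-R,R)$.

Regard $\wt{M}\cong\R^3$ as $S^3-\{\infty\}$.
Choose a ball $O_\infty$ around $\infty$ which misses the part $D^2\times[-R-1,R+1]$ of each tube and whose boundary is transverse to the cores of the tubes.
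Each tube has two \emph{caps}, $D^2\times[R,R+1]$ and $D^2\times[-R-1,-R]$.
From each cap, follow the core of the tube outward until it first meets $O_\infty$.
By the choice of $R$, these $2m$ arcs and their caps are pairwise disjoint and miss all the other tubes.
The union of $O_\infty$, the caps, and thin neighborhoods of the arcs is therefore a ball.
The closure $O$ of its complement is also a ball.
It contains each truncated tube $D^2\times[-R,R]$, and $\partial O$ contains the $2m$ disjoint end disks $D^2\times\{\pm R\}$.

Form $V$ from $O$ by identifying the two end disks of the $i$th tube by $x_i^{2R}$, for each $i$.
This is an oriented handlebody, and the identified disks are the cocores of its 1-handles.
Define $e_i$ to be the quotient map on $D^2\times[-R,R]$, extended periodically.
Properties (a)-(c) hold because the quotient map is injective away from the end disks, and the end disks of one tube meet no other tube.
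\end{proof}

\begin{definition} \label{def:equivalent}
Two periodic links are \emph{equivalent} if they are related by a finite sequence of the following moves:
\begin{enumerate}[label=(M\arabic*)]
\item a periodic concordance;
\item replacing some $K(\bL)_{Sc}$ by $K(\bL')_{Sc}$, where $c\in C$, provided that these two meet every lifted box in almost-concordant string links.
\end{enumerate}
\end{definition}

\begin{proposition} \label{prop:detect}
Suppose the divergent tuple $S$ is the type of a lift $\wt{B}_j$ of $B_j$.
Suppose also that $K(\bL)_S$ and $K(\bL')_S$ are equivalent, and that they meet every lifted box other than $\wt{B}_j$ in almost-concordant string links.
Then $L_j\approx L_j'$.
\end{proposition}

\begin{proof}
Fix a sequence of moves.
Discard all boxes except $B_j$ and the finitely many into which something is tied at some stage.
The lifts of the remaining boxes form a locally finite family, so those meeting a given $x_i$-invariant line fall into finitely many $\langle x_i\rangle$-orbits.
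We may thus choose a tube $T_i$ whose interior contains the $i$th component of each periodic link in the sequence, every lifted box meeting one of these components, and the projection of the $i$th strip of each periodic concordance.

Apply Lemma~\ref{lem:close}.
Each periodic link $\bigcup\ell_i$ in the sequence gives a \emph{closed link} $\bigcup e_i(\ell_i)\subset V$.
Its components are disjoint by (b), and by (a) it satisfies the homotopy hypothesis of Proposition~\ref{prop:cancel}.
In the same way, the maps $e_i\times\mathrm{id}$ take the strips of a periodic concordance to disjoint annuli.
So a move (M1) changes the closed link by a concordance.

Now consider a periodic link $\bigcup\ell_i=K(\bL)_{Sc}$ in the sequence.
A lifted box $\wt{B}$ meeting $\ell_i$ is disjoint from its translates, so $e_i$ embeds it.
Suppose $k\neq i$ and $e_i(\wt{B})$ meets $e_k(\ell_k)$, or meets the $e_k$-image of a lifted box meeting $\ell_k$.
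By (b), a translate of $\wt{B}$ by a power of $x_i^{2R}$ then meets $\ell_k$.
This translate lies in $T_i\cap T_k$, where $e_i=e_k$.
It follows that the images of the lifted boxes are finitely many disjoint boxes in $V$.
By (c), the lifted boxes meeting two or more of the $\ell_i$ have distinct images, which carry the same string links as they do.
Every other image carries a single strand.
All one-strand string links are almost-concordant, so by \eqref{eq:welldefined} a move (M2) changes the closed link by an almost-concordance.

The closed links of $K(\bL)_S$ and $K(\bL')_S$ are therefore almost-concordant in $V$.
Write the first as $\Lambda(L_j)$, using the image of $\wt{B}_j$ as the box.
By the previous paragraph and the hypothesis on the other lifted boxes, the second is almost-concordant to $\Lambda(L_j')$.
Proposition~\ref{prop:cancel} gives $L_j\approx L_j'$.
\end{proof}


\section{Construction} \label{sec:construct}

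\subsection{A motivating example} \label{subsec:construct:example}

Suppose $M$ is hyperbolic and $K$ is a simple closed geodesic.
Choose $m$ lifts of $K$ whose pairwise distances are all different, and a lifted box with one strand on each.
A deck transformation which carries two of these lifts to two of these lifts must preserve that pair.
It then fixes the midpoint of their common perpendicular, so it is trivial.
Every other lift of the box therefore meets at most one of the $m$ chosen lines.
After we tie in $L$, these lines see one copy of $L$ and some local knots, which is what Proposition~\ref{prop:detect} requires.


\subsection{Generic lifts} \label{subsec:construct:generic}

In general we need a family of lifts with the same property which also behaves well under twists.
For $t\in G$, let
\[P=\{t^aA:a=1,2,4,8,\dots\}\subset G/A.\]
Call a pair $(g,c)\in G\times C$ \emph{aligned} if $gs=sc$ for every $s\in P$.
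If $(g,c)$ is aligned, then so is $(g^{-1},c^{-1})$.
We postpone the proof of the next proposition to Section~\ref{sec:action}.

\begin{proposition} \label{prop:generic}
There is $t\in G$ such that $P$ is infinite and the following hold, where $S$ denotes any tuple of distinct members of $P$ and $c$ any element of $C$.
\begin{enumerate}[label=(\arabic*)]
\item If $(g,c)$ is not aligned, then $|gP\cap Pc|\leq\kappa$.
\item Suppose $x$ is not virtually central. Then $S$ is divergent, and $K_S$ is periodically concordant to $K_{Sc}$. If $(g,c)$ is aligned, then $g$ is the time-one map of a flow on $\wt{M}$ which commutes with the stabilizer of each member of $P$.
\item Suppose $x$ is virtually central. Then the pointwise stabilizer $Z$ of $P$ is a finite index subgroup of $A$. The cover $Y=\wt{M}/Z$ has an orientation-preserving embedding in $S^3$, as the complement of a point or an unknot, under which every link $K_{Sc}/Z$ is totally split. If $(g,c)$ is aligned, then $g$ centralizes $Z$.
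\end{enumerate}
\end{proposition}


\subsection{Choosing the boxes} \label{subsec:construct:boxes}

The \emph{spine} of a box is the diameter of $D^2\times\{1/2\}$ which meets all the strands.
An isotopy preserving the link shrinks a box into any given neighborhood of its spine.

\begin{lemma} \label{lem:box}
Let $Y\to M$ be a covering, let $\Lambda$ be a union of finitely many components of the preimage of $K$, and let $B$ be a box for $\Lambda$.
Suppose finitely many disjoint boxes for $K$ are given.
After an isotopy of $(Y,\Lambda)$, the box $B$ projects homeomorphically to a box for $K$ disjoint from the given ones.
\end{lemma}

\begin{proof}
By general position, we may assume that the spine of $B$ projects to an embedded arc which misses the spines of the given boxes and meets $K$ only at the images of its intersections with $\Lambda$.
After shrinking, $B$ projects homeomorphically to a box $B'$ for $K$ which misses those spines.
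Some isotopy of $(M,K)$ shrinks the given boxes off $B'$.
The inverse isotopy moves $B'$ off the given boxes, and it lifts to $(Y,\Lambda)$.
\end{proof}

We can now define the boxes of Theorem~\ref{thm:main}.
Take $t$ from Proposition~\ref{prop:generic}, and choose pairwise disjoint tuples $S_1,S_2,\dots$ of distinct members of $P$, where $S_j$ has length $m_j$.
Suppose $B_1,\dots,B_{j-1}$ have been chosen.

If $x$ is not virtually central, thicken an arc in $\wt{M}$ which visits the components of $K_{S_j}$ in order.
This gives a box for $K_{S_j}$ whose $i$th strand lies on the $i$th component.
Let $B_j$ be its projection, as in Lemma~\ref{lem:box}.

If $x$ is virtually central, the totally split link $K_{S_j}/Z\subset S^3$ is the closure of the trivial string link with local knots tied into the closing arcs.
This description provides a box for which
\begin{equation} \label{eq:standard}
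(K_{S_j}/Z)(L)\approx\wh{L}\qquad\text{for every }L.
\end{equation}
Move its spine off $S^3-Y$ and shrink it into $Y$.
Let $B_j$ be its projection, as in Lemma~\ref{lem:box}.
These isotopies preserve \eqref{eq:standard}.

In both cases $B_j$ has a lift $\wt{B}_j\subset\wt{M}$ of type $S_j$.
None of the choices depends on the category.


\section{Proofs of main results} \label{sec:main}

\subsection{Recovering the string links} \label{subsec:main:recover}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose $K(\bL)\approx K(\bL')$.
After absorbing a local knot into a strand of $L_1'$, we have a concordance from $K(\bL)$ to $K(\bL')$, with some twist $c$.
Fix $j$ and write $S=S_j$.
Proposition~\ref{prop:generic}(1) has the following consequence.
\begin{quote}
($\star$) If $(g,c')$ is not aligned, then each lifted box $g\wt{B}_k$ meets $K(\bL)_{Sc'}$ and $K(\bL')_{Sc'}$ in at most $\kappa$ strands, hence in string links almost-concordant to the trivial one.
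\end{quote}

\noindent\emph{Case 1: $x$ is not virtually central.}
By divergence, $(g,1)$ is aligned only for $g=1$.
The tuples $S_k$ are disjoint, so ($\star$) shows that $K(\bL)_S$, $K(\bL')_S$, and $K_S$ meet every lifted box other than $\wt{B}_j$ in almost-concordant string links.

Suppose $(g,c)$ is aligned for some $g$.
Then $K(\bL')_{Sc}=gK(\bL')_S$, and the flow of Proposition~\ref{prop:generic}(2) traces out a periodic concordance from $K(\bL')_S$ to this link.
So $K(\bL)_S$ is equivalent to $K(\bL')_S$, and $L_j\approx L_j'$ by Proposition~\ref{prop:detect}.

Suppose instead that no pair $(g,c)$ is aligned.
Then there is a sequence of moves
\[K(\bL)_S\xrightarrow{\ \text{(M1)}\ }K(\bL')_{Sc}\xrightarrow{\ \text{(M2)}\ }K_{Sc}\xrightarrow{\ \text{(M1)}\ }K_S,\]
given by the concordance, by ($\star$), and by Proposition~\ref{prop:generic}(2), respectively.
By Proposition~\ref{prop:detect}, $L_j$ is trivial in $\SL_{m_j}$.
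No pair $(g,c^{-1})$ is aligned either, so the reversed concordance shows that $L_j'$ is trivial too.
Again $L_j\approx L_j'$.
Together with \eqref{eq:welldefined}, this proves (2), and (1) follows for these $x$.
\medskip

\noindent\emph{Case 2: $x$ is virtually central.}
The group $Z$ fixes the entries of $S$ and $Sc$, and has finite index in their stabilizers.
So the concordance lifts to $m_j$ disjoint compact annuli in $Y\times[0,1]\subset S^3\times[0,1]$, running from $K(\bL)_S/Z$ to $K(\bL')_{Sc}/Z$.
The pair $(g,1)$ is aligned only for $g\in Z$, and for such $g$ the boxes $g\wt{B}_k$ and $\wt{B}_k$ have the same image in $Y$.
By ($\star$), \eqref{eq:welldefined}, and \eqref{eq:standard},
\[K(\bL)_S/Z\approx\wh{L_j}\qquad\text{and}\qquad K(\bL')_S/Z\approx\wh{L_j'}.\]

Suppose $(g,c)$ is aligned for some $g$.
By Lemma~\ref{lem:abelian} applied to $\langle Z,g\rangle$, the element $g$ induces a diffeomorphism of $Y$ isotopic to the identity.
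It carries $K(\bL')_S/Z$ to $K(\bL')_{Sc}/Z$, so these links are isotopic, and $\wh{L_j}\approx\wh{L_j'}$.

If no pair $(g,c)$ is aligned, then ($\star$) gives $K(\bL')_{Sc}/Z\approx K_{Sc}/Z$, and the latter link is totally split.
So $\wh{L_j}$ is almost-concordant to the unlink.
The reversed concordance shows the same for $\wh{L_j'}$.
This proves the first assertion of (1).
The second follows because a string link whose closure is almost-concordant to the unlink is trivial in $\SL_{m_j}$.
\end{proof}


\subsection{Cases where every configuration of lifts can be used} \label{subsec:main:brunnian}

\begin{proof}[Proof of Theorem~\ref{thm:brunnian}]
Malnormality means that $A\cap gAg^{-1}=1$ for $g\notin A$.
Hence $C=A$, and every tuple of distinct cosets is divergent.
Moreover, $G$ acts freely on the finite subsets of $G/A$ with at least two elements: an element preserving such a set has a positive power which fixes two cosets, and $G$ is torsion-free.
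Choose a lift $\wt{B}_k$ of each $B_k$, and let $S_k$ be its type.

Suppose $K(\bL)\approx K(\bL')$ with $\bL\neq\bL'$ in $\bigoplus_k\mathcal{B}_{m_k}$.
As before, we may assume the two knots are concordant.
Among the indices with $L_j\not\approx L_j'$, choose $j$ with $m_j$ minimal.
Since $C=A$ acts trivially on $G/A$, the links $K(\bL)_{S_j}$ and $K(\bL')_{S_j}$ are periodically concordant.

Consider a lifted box $g\wt{B}_k\neq\wt{B}_j$.
By condition (2) and freeness, the sets $gS_k$ and $S_j$ are different.
If $gS_k\not\subset S_j$, the box meets our two periodic links in proper sublinks of $L_k$ and $L_k'$, which are almost-concordant to the trivial one.
If $gS_k\subsetneq S_j$, it meets them in $L_k$ and $L_k'$, and $L_k\approx L_k'$ because $m_k<m_j$.
Proposition~\ref{prop:detect} now gives $L_j\approx L_j'$, a contradiction.

There are countably many finite subsets of $G/A$, so Lemma~\ref{lem:box} provides disjoint boxes realizing all of their orbits.
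\end{proof}

To compare with \cite[Theorem 5.2]{Stees25}, assume the first two hypotheses there, and suppose $gx^ag^{-1}=x^b\neq1$.
Then $a=b$, as $x$ has infinite order in $H_1(M)$.
So $g$ lies in the cyclic centralizer of $x^a$, and this is $A$ because $x$ is primitive in $H_1(M)$.
Thus $A$ is malnormal.


\subsection{Examples: Knots with vanishing Milnor invariants} \label{subsec:main:milnor}

\begin{proof}[Proof of Corollary~\ref{cor:milnor}]
Let $J$ be the trefoil.
Its second iterated Bing double is a 4-component Brunnian link.
This link is not topologically slice, since a knot with a slice iterated Bing double is algebraically slice \cite[Theorem 1.3]{ChaKim}.
(For the trefoil, non-sliceness was first shown by Harvey and by Teichner.)
Its components are unknots, so it is not almost-concordant to the unlink either.

The link is obtained from the unlink by replacing a tubular neighborhood $\nu\eta$ of an unknotted curve $\eta$ with the exterior $E_J$, the longitude of $J$ being glued to the meridian of $\eta$ \cite[Section 3]{ChaKim}.
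Present the unlink as the closure of the trivial string link, with $\eta$ inside $D^2\times I$.
The same replacement gives a string link $L$ whose closure is the iterated Bing double.
Its two-strand sublinks close up to unlinks, so they are trivial in $\SL_2$.
Apply Theorem~\ref{thm:main} with all $m_j=4$, and let $K_j$ be the knot obtained by tying $L$ into $B_j$ alone.
By part (1), no two of the $K_j$ are topologically almost-concordant.

The gluing map extends to a homology equivalence $E_J\to\nu\eta$.
Extending by the identity gives a map $f:M\to M$ supported in the ball $B_j$, so $f$ is homotopic to the identity.
It maps a tubular neighborhood of $K_j$ homeomorphically to one of $K$, preserving orientations, and it maps exterior to exterior.
Since $E_J$ and $\nu\eta$ lie in a ball, the coefficient system $\Z[G]$ is untwisted on them.
By Mayer-Vietoris, the map of exteriors is a $\Z[G]$-homology equivalence.
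The proof of \cite[Proposition 2.5]{Stees25} shows that, given a map with these properties, $h_n(K_j)$ is defined and equals $h_n(K)$ for all $n$.
The invariants $\theta_n$ and $\ol{\mu}_n$ are determined by $h_n$.
\end{proof}


\section{The $\pi_1(M)$-action on lifts} \label{sec:action}

This section proves Proposition~\ref{prop:generic}.

\subsection{Geometric types and coincidences} \label{subsec:action:types}

By geometrization, $M$ has one of the following five types.
We refer to \cite{Scott} for the geometric ones.
The last three are those with $\kappa=2$.
\medskip

\noindent\emph{Type H: $M$ is hyperbolic or non-geometric.}
Then $G$ acts without a global fixed point on $\mathbb{H}^3$ or on the JSJ tree.
No nontrivial element fixes pointwise a segment of length greater than 4; for the tree this is \cite[Lemma 2.4]{WZ}.
An \emph{axis} is a geodesic line along which some element of $G$ translates, and axes exist in both cases.
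The stabilizer of an axis acts on it faithfully and discretely, so it is infinite cyclic.
In particular, there is more than one axis.
Distinct axes have no common end.
In $\mathbb{H}^3$ this follows from discreteness.
In the tree, the commutator of two elements whose axes share an end fixes a ray, so the elements commute and their axes agree.
\medskip

\noindent\emph{Types S and Nil: $M$ is Seifert fibered over a hyperbolic orbifold, or is a Nil manifold.}
Then $\wt{M}$ is a line bundle over a plane $\Pi$, which is hyperbolic in type S and Euclidean in type Nil.
The action on $\Pi$ is a homomorphism $\rho:G\to\Isom(\Pi)$, with kernel generated by the regular fiber $h$.
Its image is discrete and cocompact and contains no reflections.
The element $h$ is the time-one map of a flow along the fibers.
If $\rho(g)$ preserves orientation, then $g$ commutes with this flow, and otherwise $ghg^{-1}=h^{-1}$.
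In type Nil, two elements which map to linearly independent translations never commute.

In type S we also use homogeneous quasimorphisms, that is, real functions $q$ with $q(g^n)=nq(g)$ and $|q(gg')-q(g)-q(g')|\leq\delta$ for some constant $\delta$.
They are invariant under conjugation.
On the non-elementary hyperbolic group $\rho(G)$ they form an infinite-dimensional space \cite{EF}.
We regard these as functions on $G$.
If $q(g)\neq0$, then $\rho(g)$ has infinite order, and so has an axis in $\Pi$.
\medskip

\noindent\emph{Flat type.}
The translations in $G$ form a normal subgroup $\Z^3$ of finite index.
\medskip

\noindent\emph{Type Sol.}
There is a normal subgroup $N\cong\Z^2$ with $G/N$ infinite cyclic or infinite dihedral.
An element of infinite order modulo $N$ acts on $N$ with real eigenvalues different from $\pm1$.
In particular, it has no rational eigenvector.
\medskip

Given $t$ and $(g,c)$, a \emph{coincidence} is a pair $(a,a')$ of powers of 2 with $gt^aA=t^{a'}cA$.
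It is \emph{diagonal} if $a=a'$.
Two coincidences $(a,a')$ and $(b,b')$ with $a\neq b$ give a solution of
\begin{equation} \label{eq:star}
ut^n=t^{n'}v,\qquad n\neq0,\quad u,v\in C,
\end{equation}
namely $u=t^{-a'}gt^a$, $v=t^{-b'}gt^b$, $n=b-a$, $n'=b'-a'$.
Here $uA=vA=cA$.
In every case we will choose $t$ with the following property.
\begin{quote}
($\dagger$) Every solution of \eqref{eq:star} with $uA=vA$ has $|n'|=|n|$, and has $n'=n$ if $\kappa=1$.
\end{quote}

\begin{lemma} \label{lem:diagonal}
If $t$ satisfies \textup{($\dagger$)}, then the cosets $t^nA$ are distinct, and a pair $(g,c)$ with $|gP\cap Pc|>\kappa$ has more than $\kappa$ diagonal coincidences.
\end{lemma}

\begin{proof}
If $t^n\in A$ with $n\neq0$, then $u=1$, $v=t^n$, $n'=0$ contradicts ($\dagger$).
So the cosets are distinct, and $|gP\cap Pc|$ is the number of coincidences.
A nonzero integer is a difference of two powers of 2 in at most one way.
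For two distinct coincidences, $n'=n$ thus means that both are diagonal, and $n'=-n$ means that $(b,b')=(a',a)$.
A non-diagonal coincidence can therefore be accompanied by no other if $\kappa=1$, and by at most one other if $\kappa=2$.
\end{proof}

\noindent To prove Proposition~\ref{prop:generic}(1), it then suffices to show that more than $\kappa$ diagonal coincidences force $(g,c)$ to be aligned.

The class $x$ is virtually central if $x=1$, if $M$ is flat, or if $M$ has type S or Nil and $\rho(x)$ has finite order.
In Section~\ref{subsec:action:divergent} we show that in all other cases the stabilizers of the members of $P$ have pairwise trivial intersections.
So in those cases $x$ is not virtually central, which justifies the description given in the introduction.


\subsection{Classes which are not virtually central} \label{subsec:action:divergent}

Assume that $x\neq1$, that $M$ is not flat, and that $\rho(x)$ has infinite order in types S and Nil.
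Let $E=\langle h\rangle$ in types S and Nil, and $E=1$ otherwise.
Then $E$ is normal and $E\cap A=1$.

\begin{lemma} \label{lem:divergent}
There is $t\in G$ centralizing $E$ such that $t$ and all of its positive powers have the following properties.
\begin{enumerate}[label=(\alph*)]
\item Every solution of \eqref{eq:star} has $|n'|=|n|$, and has $n'=n$ if $\kappa=1$.
\item If $(g,c)$ has more than $\kappa$ diagonal coincidences, then $g\in E$.
\item The groups $t^aAt^{-a}$, $a\in\Z$, have pairwise trivial intersections.
\end{enumerate}
\end{lemma}

\begin{proof}
In the first three cases below we prove the stronger statement that \eqref{eq:star} forces $n'=n$ and $u\in E$.
This passes to powers of $t$, and it implies (a) and (b).
It also implies (c): if $g$ lies in $t^aAt^{-a}\cap t^bAt^{-b}$ with $a\neq b$, then $u=t^{-a}gt^a$ and $v=t^{-b}gt^b$ solve \eqref{eq:star}, so $u\in E\cap A=1$.
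\medskip

\noindent\emph{Type H.}
If $x$ has an axis, call it $\alpha$; it is preserved by $C$.
Otherwise $x$ fixes a vertex of the tree.
Then $C$ is generated by a root of $x$ or is conjugate into a vertex group, so $C$ fixes a vertex, which we call $\alpha$.
Choose $t$ with an axis $\beta\neq\alpha$ and translation length $\tau$.
The nearest point projection of $\alpha$ to $\beta$ is bounded, so $d(\alpha,t^n\alpha)=|n|\tau+O(1)$.
Replace $t$ by a power so that this distance determines $|n|$ and exceeds 4 for $n\neq0$.

Given a solution of \eqref{eq:star}, let $\sigma$ be the unique shortest segment from $\alpha$ to $t^n\alpha$.
The element $u$ carries the pair $(\alpha,t^n\alpha)$ to $(\alpha,t^{n'}\alpha)$, so $|n'|=|n|$.
If $n'=-n$, then $t^nu$ interchanges $\alpha$ and $t^n\alpha$.
Its square fixes $\sigma$, so it has order 2, which is impossible.
Hence $n'=n$, and $u=1$ because $u$ fixes $\sigma$.
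\medskip

\noindent\emph{Type S.}
Let $\alpha$ be the axis of $\rho(x)$.
Its stabilizer in $\rho(G)$ contains $\rho(C)$, and contains $\langle\rho(x)\rangle$ with finite index.
Choose $q\neq0$ with $q(x)=0$, so that $q$ vanishes on this stabilizer.
Choose $t$ commuting with $h$ such that $|q(t)|>2\delta$.
The axis of $\rho(t)$ differs from $\alpha$, so by discreteness they have no common end.
After replacing $t$ by a power, $\alpha$ and $\rho(t)^n\alpha$ are at positive distance for all $n\neq0$.

Applying $q$ to \eqref{eq:star} gives $|n-n'|\,|q(t)|\leq2\delta$, so $n'=n$.
Then $\rho(u)$ fixes the common perpendicular of $\alpha$ and $\rho(t)^n\alpha$.
It is not a reflection, so it is trivial, and $u\in E$.
\medskip

\noindent\emph{Type Sol, with $x$ of infinite order modulo $N$.}
Here $C\cap N=1$.
The image of $C$ in $G/N$ centralizes an element of infinite order, so it is torsion-free.
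Take any nontrivial $t\in N$.
Reducing \eqref{eq:star} modulo $N$ gives $u=v$, so $t$ is a rational eigenvector of $u$.
Hence $u=1$ and $n'=n$.
\medskip

\noindent\emph{Type Nil, and type Sol with $x$ of finite order modulo $N$.}
Put $z=x^2$.
In type Sol we have $z\in N$, and $G$ acts isometrically on $\R$ with kernel $N$.
Let $t$ be the square of an element of infinite order modulo $N$.
In type Nil, $\rho(z)$ is a nontrivial translation.
Let $N\cong\Z^2$ be the preimage under $\rho$ of the translations parallel to it, and choose $t$ mapping to a translation not parallel to it.
The lines of $\Pi$ parallel to $\rho(z)$ form a copy of $\R$, on which $\langle C,t,N\rangle$ acts isometrically with kernel $N$.

In both types $t$ acts on $\R$ as a nontrivial translation, and no element acting as a nontrivial translation commutes with $z$.
So $C$ fixes a point $o\in\R$.
Applying \eqref{eq:star} to $o$ gives $|n'|=|n|$, which is (a).

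Write $N$ additively, and let $\Psi(w)=t^{-1}wt$.
In type Nil, $\Psi^aw=w+a(\Psi w-w)$, where $\Psi w-w$ lies in $E$ and vanishes only for $w\in E$.
In type Sol, $\Psi$ has determinant 1, and its nonzero powers have no rational eigenvectors.
In both types the vectors $\Psi^az$ are pairwise linearly independent, which gives (c).

Suppose $(g,c)$ has three diagonal coincidences $(a_i,a_i)$.
Then $g$ fixes the three points $t^{a_i}o$, so $g\in N$.
The three vectors $\Psi^{a_i}g$ lie in $cA$, so their differences lie in the cyclic group $A\cap N$.
In type Nil the differences also lie in $E$.
They therefore vanish, and $g\in E$.
In type Sol, if $g\neq0$, the three vectors are distinct and collinear.
But in eigencoordinates for $\Psi$ they lie on a hyperbola $\xi_1\xi_2=\text{const}\neq0$, which meets a line in at most two points.
So $g=0$.
This proves (b).
The argument applies equally to the positive powers of $t$.
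\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:generic} when $x$ is not virtually central]
Take $t$ from Lemma~\ref{lem:divergent}.
By (a), each double coset $CgC$ contains at most two powers of $t$.
After replacing $t$ by a power, no $t^n$ with $n\neq0$ lies in the set $CFC$ of Lemma~\ref{lem:untwist}.
By (c) and that lemma, $S$ is divergent and $K_S$ is periodically concordant to $K_{Sc}$.

Suppose $(g,c)$ has more than $\kappa$ diagonal coincidences, as every aligned pair does.
By (b), $g\in E$, so $g$ commutes with $t$.
Any diagonal coincidence then gives $gA=cA$, and $gt^aA=t^agA=t^acA$ for all $a$.
So $(g,c)$ is aligned, and (1) follows from Lemma~\ref{lem:diagonal}.

It remains to find the flow.
If $g=1$, use the constant flow.
Otherwise $x$ commutes with $g$, a nonzero power of $h$, and hence with $h$.
Then both $x$ and $t$ commute with the flow along the fibers, and a rescaling of that flow has time-one map $g$.
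\end{proof}


\subsection{Virtually central classes} \label{subsec:action:central}

\begin{proof}[Proof of Proposition~\ref{prop:generic} when $x\neq1$ is virtually central]
In types S and Nil, let $H$ be the centralizer of $h$.
If $M$ is flat, choose a positive power $z$ of $x$ which is a translation, and let $H$ be its centralizer.
In this case let $\Pi$ be the Euclidean plane of lines parallel to $z$, let $\rho:H\to\Isom(\Pi)$ be the induced action, and let $h$ generate its kernel.
In every case $C\leq H$, the group $\rho(H)$ preserves orientation, $\ker\rho=\langle h\rangle$ is central in $H$, and $\rho(x)$ has finite order.
Let $o\in\Pi$ be a fixed point of $\rho(x)$, and put $Z=A\cap\langle h\rangle=\langle h^k\rangle$, where $k>0$.

The cover $Y=\wt{M}/Z$ is a circle bundle over $\Pi$, so $Y\cong S^1\times\Pi$.
Embed it in $S^3$ as the complement of an unknot, with the framing for which any finite set of fibers is an unlink.
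The lift of $K$ labeled $A$ projects into a disk of some radius $r$ about $o$.

Choose $t_0\in H$ such that $\rho(t_0)$ has positive translation length.
In type S, choose it with $q(t_0)\neq0$ for some $q$.
Let $t=t_0^d$, where $d$ is a multiple of $k$ so large that the translation length of $\rho(t)$ exceeds $2r$ and, in type S, $|q(t)|>\delta$.

For $c\in C$, the lifts labeled $t^acA$ project into the disjoint disks of radius $r$ about the points $\rho(t^ac)o$.
So the components of $K_{Sc}/Z$ lie in disjoint tubular neighborhoods of the components of an unlink, and $K_{Sc}/Z$ is totally split.

The group $Z$ is central in $H$, so it fixes $P$ pointwise.
Conversely, an element fixing two members $t^aA$ and $t^bA$ of $P$ lies in $H$ and fixes the distinct points $\rho(t)^ao$ and $\rho(t)^bo$.
It therefore lies in $\langle h\rangle\cap t^aAt^{-a}=Z$.
If $(g,c)$ is aligned, then $g\in tCt^{-1}\leq H$, so $g$ centralizes $Z$.
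This proves (3).

Now consider a solution of \eqref{eq:star} with $uA=vA$.
We claim that $|n'|=|n|$, and that $\rho(u)$ commutes with $\rho(t_0)$ if $n'=n$.
Suppose first that $\rho(x)\neq1$.
Then $\rho(C)$ fixes $o$, so $\rho(u)\rho(t)^no=\rho(t)^{n'}o$.
The distance from $o$ to $\rho(t)^no$ is strictly increasing in $|n|$, so $|n'|=|n|$.
If $n'=n$, then $\rho(u)$ fixes two points and is trivial.
Suppose next that $\rho(x)=1$.
Then $\rho(u)=\rho(v)$ conjugates $\rho(t)^n$ to $\rho(t)^{n'}$, and comparing translation lengths gives $|n'|=|n|$.
If $n'=n$, then $\rho(u)$ commutes with a nonzero power of the translation $\rho(t_0)$, hence with $\rho(t_0)$.
This proves the claim.

In type S, write $v=uy$ with $y\in A$, so that $t^n=(u^{-1}t^{n'}u)y$.
Since $q(y)=0$, we get $|n-n'|\,|q(t)|\leq\delta$, and $n'=n$.
Thus ($\dagger$) holds in all types.

Finally, suppose $(g,c)$ has two diagonal coincidences, one of them $(a,a)$, and let $u=t^{-a}gt^a\in cA$.
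By the claim, $ut_0u^{-1}\in t_0\langle h\rangle$.
As $k$ divides $d$, we have $utu^{-1}\in tZ$.
Hence $gt^bA=t^aut^{b-a}A=t^buA=t^bcA$ for all $b$, and $(g,c)$ is aligned.
Lemma~\ref{lem:diagonal} gives (1).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:generic} when $x=1$]
Here $A=Z=1$, $C=G$, and $Y=\R^3\subset S^3$.
With $uA=vA$, equation \eqref{eq:star} reads $ut^nu^{-1}=t^{n'}$.
We find $t$ satisfying ($\dagger$) such that $u$ commutes with $t$ whenever $n'=n$.

In type H, take any $t$ with an axis.
Then $u$ lies in the cyclic stabilizer of that axis, so it commutes with $t$, and $n'=n$.

In type S, choose $w$ and $q$ with $q(w)\neq0$.
The stabilizer in $\rho(G)$ of the oriented axis of $\rho(w)$ is infinite cyclic, and we may assume that $\rho(w)$ generates it.
Take $t=w^2$.
Applying $q$ gives $n'=n$.
Then $u\in\langle w,h\rangle$, and this group centralizes $t$.

In the remaining types, take $t\neq1$ in a normal subgroup isomorphic to $\Z^r$: the translation subgroup, $\langle h\rangle$, or $N$.
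Then $n'/n$ is a rational eigenvalue of an element of $GL(r,\Z)$, so it is $\pm1$.
If it is $1$, then $u$ commutes with $t$.

These properties pass to powers of $t$.
As in the previous proof, two diagonal coincidences force $(g,c)$ to be aligned, so (1) holds.
For (3), choose a ball $Q\subset\R^3$ containing the lift of $K$ labeled $1$, and let $F$ be the finite set of $g$ with $gQ\cap Q\neq\emptyset$.
By ($\dagger$), each element of $F$ is conjugate to at most two powers of $t$.
After replacing $t$ by a power, no $t^n$ with $n\neq0$ is conjugate into $F$.
For each $c\in G$ the balls $t^acQ$ are then pairwise disjoint, so $K_{Sc}$ is totally split.
\end{proof}


\section{Remaining cases} \label{sec:remaining}

We do not know whether every knot in every aspherical $M$ has boxes for which $\Phi$ is injective on the whole of $\bigoplus_j\SL_{m_j}$.
Theorem~\ref{thm:main} falls short of that statement in two ways.

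\subsection*{Conjugation}

When $x$ is virtually central, we recover the closures but not the string links.
The lifts we use are then circles or parallel lines, and they do not close up to a basis of the fundamental group of a handlebody.
Proposition~\ref{prop:cancel} has no analogue for parallel cores of a solid torus, where conjugate string links have concordant closures.
To separate conjugate string links, one would need further information, for instance from neighboring lifts of the box.

\subsection*{Two-strand sublinks}

For virtually solvable $G$, the bound $\kappa=2$ in Proposition~\ref{prop:generic}(1) cannot always be lowered.
Take the torus bundle with monodromy $-I$, and let $K$ be a section, as in \cite[Example 5.5]{Stees25}.
The lifts are indexed by $\Z^2$, and any two of them, $p$ and $p'$, are interchanged by a deck transformation acting as $w\mapsto p+p'-w$.
Every pair of lifts which sees a two-strand sublink therefore also sees a second copy with its strands exchanged, and our method does not separate the two copies.


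\end{document}
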